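\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\diff{{{\rm Diff}^+(S^1)}}
\def\mob{{\rm M\ddot{o}b}}
\def\Exp{{\rm Exp}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Positivity of Energy in Charged Sectors\\
by Rescaling a Local Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Weiner, every locally normal representation of a
diffeomorphism covariant net on the circle has positive energy, both for
the M\"obius group and for its $n$-fold covers inside the diffeomorphism
group. We give a short proof of this theorem.

We show that the generator of translations in the given representation is
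a limit of operators unitarily equivalent to $e^{-s}X$, $s\to\infty$, for a
single local operator $X$. As $X$ is bounded from below, the limit is
positive. Only smooth test functions occur, no direct integral
decomposition is needed, and all $n$ are treated at once.
\end{abstract}

\section{Introduction}

A quantum field theory is normally specified in its vacuum sector, where
positivity of the energy is one of the axioms. The charged sectors are then
determined by the theory, and the sign of their energy is no longer ours
to choose.

For covariant sectors with finite statistics, positivity goes back to
Doplicher, Haag and Roberts \cite{DHR}; see \cite{BCL} for M\"obius covariant
nets on the circle. Such nets can also have sectors with infinite
statistics, as the Virasoro nets show \cite{Carpi}. For a diffeomorphism
covariant net, D'Antoni, Fredenhagen and K\"oster \cite{DFK} constructed a
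unique inner implementation of the M\"obius group in every locally normal
representation, whatever its statistics. Weiner \cite[Theorem 3.8]{Weiner}
then proved that this implementation has positive energy, and that the same
holds for each of the $n$-fold covers $\mob^{(n)}\subset\diff$.

Weiner's guiding idea is that a lower bound on a local operator survives in
every representation. The obstacle is that the energy is not local, and
that the pieces into which a smooth partition of unity cuts it are
unbounded and do not commute. He therefore passes to $\mob^{(2)}$, whose
translation field splits into two nonsmooth pieces that do not overlap.
This requires the extension of the stress-energy tensor to nonsmooth
functions \cite{CW}, and an approximation argument at the points where the
pieces meet. A direct integral decomposition then carries the result from
$n=2$ to the other values of $n$. Later Del Vecchio, Iovieno and Tanimoto
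\cite{DIT} obtained positive energy translations for the larger class of
solitons, which we do not consider here. They also use nonsmooth test
functions, together with the energy inequality of Fewster and Hollands
\cite{FH}.

In the proof below the pieces are never added up. We remove from the
translation field, by a smooth cutoff, a small neighbourhood of a point at
infinity. What remains is local, and its generator $X$ in the charged
representation is bounded from below. If $P$ is the true generator of
translations, then for small $a$
\[
e^{iaP}=e^{iaX}\cdot(\mbox{a unitary localized near infinity})
\cdot(\mbox{a central unitary}).
\]
Now replace $a$ by $e^{-s}a$ and conjugate with the dilation $D_s$ by the
factor $e^s$. The left-hand side does not change. The last two factors tend
to $1$ as $s\to\infty$: the central one because the dilations commute with
it, and the other because the dilations keep it inside a fixed local
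algebra, on which they preserve a faithful normal state. Hence
\[
P=\lim_{s\to\infty}e^{-s}D_sXD_s^*
\]
in the strong resolvent sense, and so $P\geq0$.

The use of local lower bounds, the passage from rotations to translations,
and the removal of a central factor by scaling are taken from \cite{Weiner}.
Approximating global generators by local ones is a classical theme, see for
instance \cite{DDFL}. Lemma \ref{local} is from \cite{DFK}. Lemma \ref{bound}
is a form of the inequality of \cite{FH}, obtained by Flanagan's
reparametrization argument \cite{Flanagan}. Both lemmas are proved here in a
few lines. The new step is the limit formula, Proposition \ref{limit}. Beyond
elementary operator and representation theory, the proof relies only on the
standard facts about the vacuum sector recalled in the next section.

\section{Preliminaries}

\subsection{Nets on the circle and their representations}

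We write $S^1=\RR/2\pi\ZZ$, with angle $\theta$ and $z=e^{i\theta}$. An
{\it interval} is a nonempty, nondense open arc. A {\bf M\"obius covariant
net} assigns to each interval $I$ a von Neumann algebra $\A(I)$ on a Hilbert
space $\H$. The assignment preserves inclusions, and algebras of disjoint
intervals commute. It is covariant under a strongly continuous unitary
representation $U$ of the M\"obius group $\mob$, whose rotation generator
$L_0$ is positive. There is a $U$-invariant unit vector $\Omega$, unique up
to a phase and cyclic for the net. We use three well-known consequences of
these axioms \cite{GF,FJ}.
\begin{itemize}
\item {\it Reeh--Schlieder property:} $\Omega$ is cyclic and separating for
each $\A(I)$.
\item {\it Haag duality:} $\A(I)'=\A(S^1\setminus\overline I)$.
\item {\it Additivity:} if an interval $I$ is a union of intervals $I_k$,
then the algebras $\A(I_k)$ generate $\A(I)$.
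\end{itemize}

A {\bf locally normal representation} $\pi$ is a family of unital normal
representations $\pi_I$ of the algebras $\A(I)$ on one Hilbert space
$\H_\pi$, such that $\pi_K$ extends $\pi_I$ whenever $I\subset K$. We write
$\pi(\A)$ for the von Neumann algebra generated by all their ranges. Being
normal, each $\pi_I$ is strongly continuous on bounded sets. Neither
irreducibility nor separability is assumed.

\subsection{Diffeomorphism covariance}

The net is {\bf conformal} if $U$ extends to a strongly continuous
projective unitary representation of $\diff$ such that
$\alpha_\gamma={\rm Ad}\,U(\gamma)$ maps $\A(I)$ onto $\A(\gamma I)$, and is
trivial on $\A(I)$ whenever $\gamma$ is trivial on $I$. Thus the restriction
of $\alpha_\gamma$ to $\A(I)$ depends only on $\gamma|_I$. We call $\gamma$
{\it localized} in $I$ if it fixes all points outside $I$. In that case
$U(\gamma)\in\A(I)$ by Haag duality, for any choice of phase.

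A real smooth function $f$ on $S^1$ is identified with the vector field
$f\frac{d}{d\theta}$, whose flow is written $\Exp(af)$. The
{\bf stress-energy tensor} assigns to $f$ a selfadjoint operator $T(f)$ on
$\H$ such that $e^{iaT(f)}=U(\Exp(af))$ up to a phase, and $T(1)=L_0$. The
linear span $\D$ of the eigenvectors of $L_0$ is a core for every $T(f)$,
and on $\D$ the map $f\mapsto T(f)$ is linear; see \cite{GW},
\cite[Appendix]{Carpi} and \cite[Sections 2 and 4]{CDIT}.

We need the usual transformation law of $T$
\cite[Propositions 3.1 and 5.1]{FH} only for the constant function. Let
$\gamma\in\diff$ have the lift $\rho:\RR\to\RR$, so that
$\gamma_*1=\rho'\circ\rho^{-1}$. Then on $\D$
\begin{equation}\label{law}
U(\gamma)L_0U(\gamma)^*=T(\gamma_*1)+\frac{c}{48\pi}\int_0^{2\pi}
\Big(\big(\rho''/\rho'\big)^2+1-\rho'^2\Big)\,d\theta ,
\end{equation}
where $c\geq0$ is the central charge.\footnote{The constant is often written
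as $\frac{c}{24\pi}\int_0^{2\pi}z^2\{\gamma,z\}\,d\theta$, with
$\{\gamma,z\}$ the Schwarzian derivative. The two forms agree because
$z^2\{\gamma,z\}=\frac12\big((\rho''/\rho')^2+1-\rho'^2\big)-(\rho''/\rho')'$.}

Let $\pi$ be a locally normal representation. A unitary $W$ on $\H_\pi$
{\it implements} $\gamma\in\diff$ if
\begin{equation}\label{impl}
W\pi_K(x)W^*=\pi_{\gamma K}(\alpha_\gamma(x))
\end{equation}
for every interval $K$ and every $x\in\A(K)$. A product of implementers
implements the product of the diffeomorphisms. If $W_1$ and $W_2$ implement
the same diffeomorphism, then $W_1^*W_2\in\pi(\A)'$.

\begin{lemma}\label{local}
If $\gamma$ is localized in $I$, then $\pi_I(U(\gamma))$ implements $\gamma$.
\end{lemma}
\begin{proof}
By additivity and normality it suffices to check (\ref{impl}) when $K$ is
shorter than the complement of $I$. Then $I\cup K$ lies in an interval $L$,
and so does $\gamma K\subset I\cup K$. Both sides of (\ref{impl}) equal
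$\pi_L(U(\gamma)xU(\gamma)^*)$.
\end{proof}

\section{Proof of Positivity}

Fix a conformal net, a locally normal representation $\pi$, and an integer
$n\geq1$. The group $\mob^{(n)}$ consists of the diffeomorphisms that cover
a M\"obius transformation under $z\mapsto z^n$. Its Lie algebra is spanned
by $1$, $\cos n\theta$ and $\sin n\theta$. Its translations
$\tau_a=\Exp(at)$ and dilations $\delta_s=\Exp(sd)$ are the flows of
\[
t(\theta)=\sin^2\frac{n\theta}{2},\qquad d(\theta)=-\frac1n\sin n\theta .
\]
In the coordinate $r=-\cot(n\theta/2)$ these fields are
$\frac n2\frac{d}{dr}$ and $r\frac{d}{dr}$. Hence $(\delta_s)_*t=e^st$, and
$\theta=0$ is a point at infinity.

\begin{definition}
An {\bf inner implementation} of $\mob^{(n)}$ in $\pi$ is a strongly
continuous unitary representation $V$ of the universal cover of $\mob^{(n)}$
on $\H_\pi$ such that each $V(\tilde\gamma)$ belongs to $\pi(\A)$ and
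implements the diffeomorphism underlying $\tilde\gamma$. It has
{\bf positive energy} if its generator of rotations is positive.
\end{definition}

The projective representation $U^{(n)}_\pi$ in Weiner's theorem is by
definition the strongly continuous one that lies in $\pi(\A)$ and implements
$\mob^{(n)}$. Its energy is that of its unique unitary lift to the universal
cover, and this lift is an inner implementation. For the existence of inner
implementations see \cite{DFK,Weiner} or \cite{Henriques}. Their construction
plays no role here, as we shall use only the definition.

So let $V$ be an inner implementation. Write $e^{iaH}$, $e^{iaP}$ and $D_s$
for the one-parameter groups in $V$ that correspond to the fields $1$, $t$
and $d$. Then
\begin{equation}\label{scaling}
D_sPD_s^*=e^sP .
\end{equation}

We need two lemmas, both about the vacuum sector. The first supplies local
operators that are bounded from below.

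\begin{lemma}\label{bound}
If $g$ is a real smooth function on $S^1$, then $T(g^2)\geq-m$, where
$m=\frac{c}{12\pi}\int_0^{2\pi}g'^2\,d\theta$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$, $h=g^2+\varepsilon$ and
$\lambda=\frac1{2\pi}\int_0^{2\pi}h^{-1}d\theta$. A solution of
$\rho'=\lambda\,h\circ\rho$ satisfies $\rho(\theta+2\pi)=\rho(\theta)+2\pi$,
so it is the lift of a diffeomorphism $\gamma$ with $\gamma_*1=\lambda h$.
Since $\rho'$ has mean $1$, we have
$\int_0^{2\pi}(1-\rho'^2)\,d\theta\leq0$. Moreover
$\rho''/\rho'=\lambda\,h'\circ\rho$, and a change of variable gives
\[
\int_0^{2\pi}(\rho''/\rho')^2\,d\theta
=\lambda\int_0^{2\pi}\frac{h'^2}{h}\,d\theta
\leq4\lambda\int_0^{2\pi}g'^2\,d\theta .
\]
So the constant in (\ref{law}) is at most $\lambda m$. As $L_0\geq0$, it
follows that $T(g^2)+\varepsilon L_0+m\geq0$ as a quadratic form on $\D$. Now
let $\varepsilon\to0$ and use that $\D$ is a core for $T(g^2)$.
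\end{proof}

The second lemma concerns the interval $J=\{|\theta|<\frac{\pi}{2n}\}$. On
$J$ the field $d$ points towards $0$. Hence $\delta_sJ\subset J$ and
$\alpha_{\delta_s}(\A(J))\subset\A(J)$ for all $s\geq0$.

\begin{lemma}\label{contract}
If unitaries $w_s\in\A(J)$ converge strongly to $1$ as $s\to+\infty$, then so
do the unitaries $\alpha_{\delta_s}(w_s)$.
\end{lemma}
\begin{proof}
Choose $\psi\in\diff$ with $\psi(\theta)=n\theta$ on $J$, and put
$\Phi=U(\psi)^*\Omega$. (For $n=1$ one may take $\Phi=\Omega$.) The map
$\psi$ carries $d|_J$ to the M\"obius field $-\sin\theta$. So for $s\geq0$
the dilation $\delta_s$ agrees on $J$ with $\psi^{-1}\mu_s\psi$ for some
$\mu_s\in\mob$. Since $U(\psi^{-1}\mu_s\psi)$ fixes $\Phi$ up to a phase,
\[
\|\alpha_{\delta_s}(x)\Phi\|=\|x\Phi\|\qquad(x\in\A(J),\ s\geq0).
\]
For $y\in\A(J)'$ we obtain
\[
\|(\alpha_{\delta_s}(w_s)-1)\,y\Phi\|
=\|y\,\alpha_{\delta_s}(w_s-1)\Phi\|
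\leq\|y\|\,\|(w_s-1)\Phi\|\longrightarrow0 .
\]
This suffices, because $\A(J)'\Phi=U(\psi)^*\A(\psi J)'\Omega$ is dense by
the Reeh--Schlieder property.
\end{proof}

We now cut off the translations. Take a real smooth function $\chi$ on $S^1$
that vanishes near $0$ and equals $1$ outside a compact set $C\subset J$. Put
\[
g(\theta)=\chi(\theta)\sin\frac{n\theta}{2}\quad(0\leq\theta\leq2\pi),
\qquad f=g^2 .
\]
Then $g$ is smooth on $S^1$, the support of $f$ lies in some interval $I$,
and $f=t$ outside $C$. Define the selfadjoint operator $X$ on $\H_\pi$ by
\[
e^{iaX}=\pi_I\big(e^{iaT(f)}\big)\qquad(a\in\RR).
\]
By normality, $\pi_I$ maps the spectral projections of $T(f)$ to those of
$X$. Thus $X\geq-m$ by Lemma \ref{bound}, and
\begin{equation}\label{Xs}
X_s:=e^{-s}D_sXD_s^*\ \geq\ -e^{-s}m .
\end{equation}

\begin{proposition}\label{limit}
For every $a\in\RR$, $e^{iaX_s}\to e^{iaP}$ strongly as $s\to+\infty$.
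\end{proposition}
\begin{proof}
Let $|b|$ be less than the distance from $C$ to $S^1\setminus J$. As
$|t|\leq1$, a trajectory of $t$ that starts outside $J$ cannot reach $C$ in
time $|b|$, so $\tau_b$ and $\Exp(bf)$ agree outside $J$. Therefore
$\Exp(-bf)\,\tau_b$ is localized in $J$, and its representative
\[
v_b=e^{-ibT(f)}e^{ibT(t)}
\]
belongs to $\A(J)$. By Lemma \ref{local} the unitary $e^{ibX}\pi_J(v_b)$
implements $\tau_b$. So does $e^{ibP}$, and hence
\begin{equation}\label{factor}
e^{ibP}=e^{ibX}\,\pi_J(v_b)\,Z_b
\end{equation}
for a unitary $Z_b\in\pi(\A)'$. As $b\to0$ we have $v_b\to1$ strongly, and
then (\ref{factor}) shows that $Z_b\to1$ strongly.

Fix $a$, put $b=e^{-s}a$ with $s\geq0$ large, and conjugate (\ref{factor})
by $D_s$. This unitary implements $\delta_s$, and it commutes with $Z_b$
because it belongs to $\pi(\A)$. By (\ref{scaling}) the result is
\[
e^{iaP}=e^{iaX_s}\;\pi_J\big(\alpha_{\delta_s}(v_{e^{-s}a})\big)\;Z_{e^{-s}a}.
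\]
As $s\to+\infty$ the last factor tends strongly to $1$. So does the middle
one, by Lemma \ref{contract} and the normality of $\pi_J$. All the factors
are unitary, so the claim follows.
\end{proof}

\begin{theorem}[Weiner]\label{main}
Let $\pi$ be a locally normal representation of a conformal net on $S^1$,
and let $n$ be a positive integer. Every inner implementation of
$\mob^{(n)}$ in $\pi$ has positive energy. Thus $U^{(n)}_\pi$ has positive
energy for all $n$; the case $n=1$ is the inner implementation of the
M\"obius group.
\end{theorem}
\begin{proof}
Let $\varphi$ be a smooth function with compact support in $(-\infty,0)$,
and write $\varphi(p)=\int k(a)e^{iap}\,da$ with $k$ integrable. By
Proposition \ref{limit} and dominated convergence,
$\varphi(X_s)\to\varphi(P)$ strongly. By (\ref{Xs}), $\varphi(X_s)=0$ for
large $s$. So $\varphi(P)=0$ for all such $\varphi$, which means $P\geq0$.

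Finally, $1=t(\theta)+t(\theta-\pi/n)$. On the G{\aa}rding domain of $V$,
which is a core for $H$, we therefore have
\[
H=P+e^{i\pi H/n}Pe^{-i\pi H/n}\geq0 .\qedhere
\]
\end{proof}

\end{document}
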